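\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Qinf}{\Q_{\infty}}
\newcommand{\Fi}{F_{\infty}}
\newcommand{\Fip}{F'_{\infty}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\Fipwp}{F'_{\infty,w'}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lalg}{\lambda^{\mathrm{alg}}}
\newcommand{\malg}{\mu^{\mathrm{alg}}}
\newcommand{\lan}{\lambda^{\mathrm{an}}}
\newcommand{\man}{\mu^{\mathrm{an}}}

\DeclareMathOperator{\corank}{corank}
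\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kida's formula and counting modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\Fi$ be the cyclotomic $\Zp$-extension of a
number field $F$. A lattice $T$ in a nearly ordinary $p$-adic representation
$V$ of $G_F$ gives rise to a Selmer group $\Sel(\Fi,A)$, where $A=V/T$. This
group is $\Lambda$-cotorsion with $\malg(\Fi,A)=0$ exactly when it is
cofinitely generated over the coefficient ring, and its corank is then
$\lalg(\Fi,A)$. If $V$ comes from a $p$-ordinary cusp form $f$ and $F$ is
abelian over $\Q$, there is also a $p$-adic $L$-function, with invariants
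$\man(\Fi,f)$ and $\lan(\Fi,f)$. We give a short proof of the theorem of
Pollack and Weston \cite[Theorem 1]{PW} on the behavior of these invariants in
$p$-extensions.

\begin{mainthm} \label{mt}
Let $F'/F$ be a finite Galois $p$-extension and let $T$ satisfy conditions
\textup{(a)} and \textup{(b)} of Section~\ref{sec:gp}. Suppose that
$\Sel(\Fi,A)$ is $\Lambda$-cotorsion and $\malg(\Fi,A)=0$. Then the same is
true over $\Fip$, and
$$\lalg(\Fip,A)=[\Fip:\Fi]\cdot\lalg(\Fi,A)+\sum_{w'} m(\Fipwp/\Fiw,V),$$
summed over the places $w'\nmid p$ of $\Fip$ that ramify over $\Fi$.

Let $f$ be a $p$-ordinary cuspidal eigenform of weight at least two with
irreducible residual representation. When $F'/\Q$ is abelian, the
corresponding statements hold for $\man$ and $\lan$, with $V=V_f$.
\end{mainthm}

The local terms are those of \cite{PW} and are recalled in
Section~\ref{sec:lp}. Conditions (a) and (b) are assumptions (2)--(4) of
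\cite{PW}, and residual irreducibility is the standing hypothesis in the
analytic part of that paper. We do not need its assumptions (1) and (5), nor
that $F'/F$ be unramified at $p$.

One convention needs comment. Our Selmer condition at $p$ is imposed on inertia
groups. This is the condition in \cite{Weston}, on which the proof in \cite{PW}
rests, and in the examples of \cite[Section 4.2]{PW}. The definition displayed
in \cite[Section 2.2]{PW} has decomposition groups instead. We prove the exact
formula for that variant too, in Section~\ref{sec:add}. It has an extra term
when there are trivial zeros, and this term cannot be omitted.

The first formula of this kind is due to Kida \cite{Kida}, for CM fields.
Iwasawa \cite{Iwasawa} reproved it by Galois cohomology and Sinnott
\cite{Sinnott} by $p$-adic $L$-functions. Their methods were carried over to
elliptic curves by Hachimori--Matsuno \cite{HM} and Matsuno \cite{Matsuno}.
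Pollack and Weston decompose into twists by characters and apply two general
theorems on congruences. The algebraic one \cite{Weston} depends on Greenberg's
structure theory for Selmer groups, and the analytic one \cite{EPW} on
two-variable $p$-adic $L$-functions over Hida families.

Our algebraic argument is closest to that of Kataoka \cite{Kataoka}, who proves
a more general algebraic formula using the Selmer complexes of Nekov\'a\v{r}
\cite{Nekovar}. He needs perfectness, derived base change and global duality
for complexes of Iwasawa cohomology, an induction on the length of a perfect
complex, and a computation of the torsion in $H^1$. We keep the mapping cone
but use none of these results. With coefficients modulo $p$, Tate's Euler
characteristic formulas over $F$ and a dimension count in one exact sequence
show that the cone has cohomology only in degree one over $\Fi$. A composition
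series of $\Fp[\Gal(\Fip/\Fi)]$ then gives the formula. This last step is the
idea of Crew's proof of the Deuring--Shafarevich formula \cite{Crew}; for its
use with Selmer groups, see Greenberg \cite{Greenberg}. The dimension count
takes the place of Greenberg's theorems on the surjectivity of localization and
on submodules of finite index (see \cite[Section 1.4]{Weston}).

Our analytic argument follows Sinnott and Matsuno: twists by characters of
$p$-power order become congruent once some Euler factors are removed. (See also
\cite{GV}, and \cite{PR} for Mazur--Tate elements.) In \cite{Matsuno} and
\cite{PR} all twists are measured against the periods of $f$, whereas in
Theorem~\ref{mt} each twist has its own canonical period. Comparing these
periods requires a form of Ihara's lemma, which is usually derived from the
group theory of $\SL_2(\Z[1/\ell])$ as in \cite{Ribet}. We prove the form we
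need by observing that all but two terms of a Hecke relation fall into orbits
of size divisible by $p$. We know of no earlier source for this argument. Hida
theory and freeness over Hecke algebras are not used.

\section{Algebraic invariants}

Throughout the paper $K$ is a finite extension of $\Qp$, with integers $\O$,
uniformizer $\varpi$ and residue field $\kappa$. We fix a finite Galois
$p$-extension $F'/F$ and put $d=[\Fip:\Fi]$. The letter $E$ stands for either
$\Fi$ or $\Fip$, and $R$ is the set of places $w'\nmid p$ of $\Fip$ ramified
over $\Fi$. We write $h^i$ for $\dim H^i$.

\subsection{Local preliminaries} \label{sec:lp}

We first rewrite the local terms. Let $\ell\neq p$, let $L$ be finite over the
cyclotomic $\Zp$-extension of $\Q_\ell$, and let $V$ be a continuous
finite-dimensional representation of $G_L$ over $K$. The group $G_L/I_L$ has
order prime to $p$. A nontrivial finite Galois $p$-extension $L'/L$ is
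therefore totally and tamely ramified, so it is cyclic and $\mu_p\subset L$.
Following \cite{PW}, put
$$m_L(V)=\dim\,(V_{I_L})^{G_L},\qquad
m(L'/L,V)=\sum_{\chi}\bigl(m_L(V)-m_L(V\otimes\chi)\bigr),$$
where $\chi$ runs over the characters of $\Gal(L'/L)$ and $K$ is enlarged to
contain their values.

\begin{lemma} \label{lemma:local}
If $\mu_p\subset L$, then $m_L(V)=h^0(L,V)$. For any $L$ and any finite Galois
$p$-extension $L'/L$,
$$m(L'/L,V)=[L':L]\cdot h^0(L,V)-h^0(L',V).$$
\end{lemma}

\begin{proof}
If $\mu_p\subset L$, then $G_L$ acts trivially on the quotient $\Zp(1)$ of
$I_L$. Hence $G_L$ has a closed normal subgroup $J$ of order prime to $p$ with
$G_L/J\cong\Zp$. Groups of order prime to $p$ act through finite quotients, so
their invariants and coinvariants agree. Applying this to $G_L/I_L$ and to $J$
gives $m_L(V)=\dim V_{G_L}=\dim\,(V^J)_{\Zp}$. This equals $\dim\,(V^J)^{\Zp}$,
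since the kernel and cokernel of an endomorphism have the same dimension. The
second assertion is trivial if $L'=L$. Otherwise it follows from the first,
because $\sum_\chi h^0(L,V\otimes\chi)=h^0(L',V)$.
\end{proof}

Now let $V$ be a representation of $G_F$. Let $\Sigma$ be a finite set of
rational primes other than $p$ that contains those below $R$, and put
$$\delta(E)=\sum_{\ell\in\Sigma}\ \sum_{w\mid\ell}h^0(E_w,V).$$
The local degrees of $\Fip/\Fi$ above any place add up to $d$, and away from
$p$ they equal $1$ outside $R$. Lemma~\ref{lemma:local} thus gives
\begin{equation} \label{eq:delta}
\sum_{w'\in R}m(\Fipwp/\Fiw,V)=d\cdot\delta(\Fi)-\delta(\Fip).
\end{equation}
So both formulas of Theorem~\ref{mt} say that $\lambda+\delta$ is multiplied by
$d$ on passing from $\Fi$ to $\Fip$.

\subsection{Global preliminaries} \label{sec:gp}

Let $T$ be a free $\O$-module of rank $n$ with a continuous action of $G_F$,
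ramified (as in \cite{Weston}) at only finitely many places. Put
$V=T\otimes K$, $A=V/T$ and $M=A[\varpi]$. For each $v\mid p$ we are given a
$G_v$-stable subspace $V_v^{\crit}\subseteq V$ of a fixed dimension $c$; in
\cite{PW} it is a step of the nearly ordinary flag. Let $A_v^{\crit}$ be its
image in $A$. Our conditions are:
\begin{enumerate}
\item[(a)] either $F$ is totally real and $h^0(F_v,V)=c$ for every real place
$v$, or $F$ is totally imaginary and $n=2c$;
\item[(b)] $H^0(F,M)=H^0\bigl(F,\Hom(M,\mu_p)\bigr)=0$.
\end{enumerate}
Put $A_v=A/A_v^{\crit}$ for $v\mid p$ and $A_v=A$ otherwise, and let
$M_v=A_v[\varpi]$. As $A_v^{\crit}$ is divisible, $M\to M_v$ is surjective.
Writing $v$ for the place of $F$ below $w$, we define
$$\Sel(E,A)=\ker\Bigl(H^1(E,A)\to\prod_{w\nmid p}H^1(E_w,A)\times
\prod_{w\mid p}H^1(I_w,A_v)\Bigr).$$
Replacing $I_w$ by $G_{E_w}$ defines the \emph{strict} Selmer group
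$\Sel_{\str}(E,A)\subseteq\Sel(E,A)$.

Choose $\Sigma$ so large that $T$ and $F'/F$ are unramified at the finite
places outside the set $S$ of places of $F$ above $\Sigma\cup\{p\}$. Let $F_S$
be the maximal extension of $F$ unramified outside $S$ and infinity, and let
$G_S=\Gal(F_S/F)$. Archimedean places impose no condition since $p$ is odd. At
a finite place $w\nmid p$ unramified classes are trivial, since $G_{E_w}/I_w$
has order prime to $p$. Hence
\begin{equation} \label{eq:loc}
\Sel_{\str}(E,A)=\ker\Bigl(H^1(F_S/E,A)\to
\bigoplus_{w\mid v\in S}H^1(E_w,A_v)\Bigr),
\end{equation}
and the sum has finitely many terms.

Let $B$ be a discrete $G_S$-module, equipped with a map $B\to B_v$ of discrete
$G_v$-modules for each $v\in S$. Using continuous cochains, let $\Ht^i(B)$ be
the cohomology of
$$\Cone\Bigl(C^\bullet(G_S,B)\to\bigoplus_{v\in S}C^\bullet(G_v,B_v)\Bigr)[-1].$$
Then $\Ht^0(B)\subseteq H^0(G_S,B)$, and there is an exact sequence
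\begin{equation} \label{eq:cone}
\cdots\to\Ht^i(B)\to H^i(G_S,B)\to\bigoplus_{v\in S}H^i(G_v,B_v)
\to\Ht^{i+1}(B)\to\cdots.
\end{equation}
A short sequence of such data that is exact on the $B$ and on the $B_v$ gives a
long exact sequence of the groups $\Ht^i$.

The next lemma is our only use of class field theory.

\begin{lemma} \label{lemma:euler}
The $\kappa$-vector spaces $\Ht^1(M)$ and $\Ht^2(M)$ have the same finite
dimension.
\end{lemma}

\begin{proof}
By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, the cokernel of
$H^2(G_S,M)\to\bigoplus_{v\in S}H^2(G_v,M)$ is dual to
$H^0(F,\Hom(M,\mu_p))=0$. Each map $H^2(G_v,M)\to H^2(G_v,M_v)$ is onto, since
$G_v$ has $p$-cohomological dimension two. So (\ref{eq:cone}) may be ended at
$\bigoplus H^2(G_v,M_v)\to0$. Also $\Ht^0(M)=0$ by (b). With
$\chi=h^0-h^1+h^2$ we obtain
$$\dim\Ht^2(M)-\dim\Ht^1(M)=\chi(G_S,M)-\sum_{v\in S}\chi(G_v,M_v).$$
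All groups here are finite, and Tate's formulas \cite[(7.3.1), (8.7.4)]{NSW}
read
\begin{align*}
\chi(G_S,M)&=\sum_{v\mid\infty}h^0(F_v,M)-n[F:\Q],\\
\sum_{v\in S}\chi(G_v,M_v)&=-\sum_{v\mid p}[F_v:\Qp]\dim M_v.
\end{align*}
Both equal $(c-n)[F:\Q]$, the first by (a) and because $p$ is odd.
\end{proof}

\subsection{Extensions}

Let $C_E$ be the group of locally constant functions $\Gal(E/F)\to\Z$, on which
$G_S$ acts by translation. For $B=A$ or $M$ put
$\Ht^i(E,B)=\Ht^i(B\otimes_{\Z}C_E)$, the local modules being
$B_v\otimes_{\Z}C_E$. By Shapiro's lemma, the other terms of (\ref{eq:cone})
are then $H^i(F_S/E,B)$ and $\bigoplus_{w\mid v\in S}H^i(E_w,B_v)$.

The group $\Pi=\Gal(\Fip/F)$ is pro-$p$, so $H^0(F,M)=0$ implies
$H^0(E,M)=0$. It follows that $H^0(E,A)$, $\Ht^0(E,M)$ and $\Ht^0(E,A)$ all
vanish.

\begin{proposition} \label{prop:count}
If $\Ht^1(\Fi,M)$ is finite, then $\Ht^2(\Fi,M)=\Ht^2(\Fip,M)=0$ and
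$$\dim\Ht^1(\Fip,M)=d\cdot\dim\Ht^1(\Fi,M).$$
\end{proposition}

\begin{proof}
Let $\gamma$ be a topological generator of $\Gamma=\Gal(\Fi/F)$. The module
$N=C_{\Fi}/p$ is dual to $\Fp[[\Gamma]]=\Fp[[\gamma-1]]$, so
$$0\to\Fp\to N\xrightarrow{\gamma-1}N\to0$$
is exact. Tensoring with $M$ and taking cohomology gives an exact sequence
$$0\to\Ht^1(M)\to\Ht^1(\Fi,M)\to\Ht^1(\Fi,M)\to\Ht^2(M)
\to\Ht^2(\Fi,M)^{\gamma=1}\to0.$$
Count dimensions. The second and third terms cancel, and so do the first and
fourth by Lemma~\ref{lemma:euler}. Hence the last term is zero. But $\gamma-1$
is locally nilpotent on $N$, and therefore on $\Ht^2(\Fi,M)$. Thus
$\Ht^2(\Fi,M)=0$.

Let $G=\Gal(\Fip/\Fi)$. As $G$ is a $p$-group, $\Fp[G]$ has a filtration with
$d$ trivial quotients $\Fp$. So $C_{\Fip}/p=\Ind_G^\Pi\Fp[G]$ has a filtration
with $d$ quotients $\Ind_G^\Pi\Fp=N$. Since $\Ht^0$ and $\Ht^2$ vanish on
$M\otimes N$, they vanish on each step of the resulting filtration of
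$M\otimes C_{\Fip}$, and $\dim\Ht^1$ is additive along it.
\end{proof}

\subsection{Algebraic transition formula}

\begin{theorem} \label{thm:alg}
Assume \textup{(a)} and \textup{(b)}. If $\Sel(\Fi,A)$ is cofinitely generated
over $\O$, then so is $\Sel(\Fip,A)$, and
$$\lalg(\Fip,A)=d\cdot\lalg(\Fi,A)+\sum_{w'\in R}m(\Fipwp/\Fiw,V).$$
\end{theorem}

\begin{proof}
By (\ref{eq:loc}) and (\ref{eq:cone}) there is an exact sequence
\begin{equation} \label{eq:ext}
0\to\bigoplus_{w\mid v\in S}H^0(E_w,A_v)\to\Ht^1(E,A)\to\Sel_{\str}(E,A)\to0.
\end{equation}
Multiplication by $\varpi$ on $A$ and the $A_v$ gives
$\Ht^1(E,M)=\Ht^1(E,A)[\varpi]$ and an exact sequence
$$0\to\Ht^1(E,A)/\varpi\to\Ht^2(E,M)\to\Ht^2(E,A)[\varpi]\to0.$$
Since $\Sel_{\str}(\Fi,A)$ is cofinitely generated, $\Ht^1(\Fi,M)$ is finite
and Proposition~\ref{prop:count} applies. For both fields $E$, then, the
torsion module $\Ht^2(E,A)$ vanishes, and $\Ht^1(E,A)$ is divisible of finite
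corank $\dim\Ht^1(E,M)$.

The vanishing of $\Ht^2(E,A)$ makes the map in (\ref{eq:loc}) surjective. Hence
\begin{equation} \label{eq:strict}
\Sel(E,A)/\Sel_{\str}(E,A)\cong\bigoplus_{w\mid p}H^1(G_{E_w}/I_w,A_v^{I_w}).
\end{equation}
For $w\mid p$ the residue field of $E_w$ is finite, so the summand at $w$ is
the cokernel of $\Frob_w-1$ on $A_v^{I_w}$. It has the same corank as the
kernel, which is $H^0(E_w,A_v)$. Comparing with (\ref{eq:ext}), we see that
$\Sel(E,A)$ is cofinitely generated and that
$$\lalg(E,A)+\delta(E)=\corank\Ht^1(E,A)=\dim\Ht^1(E,M).$$
The formula now follows from Proposition~\ref{prop:count} and (\ref{eq:delta}).
\end{proof}

\section{Analytic invariants}

\subsection{Definitions}

Fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. Let $f$ be a $p$-ordinary
cuspidal eigenform of weight $k\geq2$. We normalize $V_f$ so that the Hecke
eigenvalues are the traces of arithmetic Frobenius elements. Its residual
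representation is assumed irreducible. Being odd, it is absolutely irreducible,
so we may enlarge $K$ as needed. For a Dirichlet character $\psi$ of conductor
prime to $p$, let $f_\psi$ be the ordinary $p$-stabilized newform with Galois
representation $V_f\otimes\psi$. As in \cite{EPW}, periods and $p$-adic
$L$-functions are attached to these forms.

Let $g=\sum b_ne^{2\pi inz}$ be one of the $f_\psi$. Let $\varepsilon$ be its
character and $N$ its level, so that $p\mid N$. Fix $j$ modulo $p-1$. For any
cusp form $h$ of period $1$ and any $r\in\Q/\Z$, put
$$\Phi_h(r)=\int_r^{i\infty}h(z)\,dz+(-1)^j\int_{-r}^{i\infty}h(z)\,dz.$$
By the rationality and finite generation of modular symbols
\cite{Shimura,MTT}, there is an $\Omega_g\in\C^\times$ such that the numbers
$\Phi_g(r)/\Omega_g$ are algebraic and generate the $\O$-module $\O$. We write
$\phi_g:\Q/\Z\to\kappa$ for the reduction of $\Phi_g/\Omega_g$; it is nonzero.

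The number $\Omega_g$ is the canonical period of sign $(-1)^j$. The usual
definition normalizes the whole modular symbol, that is, the integrals against
all $Q\in\Z[z]$ of degree at most $k-2$. But $U_pg=b_pg$ gives
$$b_p\int_r^{i\infty}g(z)Q(z)\,dz
=\sum_{a=0}^{p-1}\int_{(r+a)/p}^{i\infty}g(z)Q(pz-a)\,dz.$$
Since $b_p$ is a unit and $Q(pz-a)$ is constant modulo $p$, Nakayama's lemma
shows that $Q=1$ already gives the same normalization.

Let $\omega$ be the Teichm\"uller character and let $\sigma_a$ be the image of
$a\in\Zp^\times$ in $\Gal(\Qinf/\Q)$. The $\omega^j$-branch of the $p$-adic
$L$-function \cite{MTT} is the element
\begin{equation} \label{eq:Lp}
L_p(g,\omega^j)=\lim_{s\to\infty}\ b_p^{-s}\!\!\sum_{a\in(\Z/p^s)^\times}\!\!
\omega^{-j}(a)\,\frac{\Phi_g(a/p^s)}{\Omega_g}\,\sigma_a^{-1}
\end{equation}
of $\O[[\Gal(\Qinf/\Q)]]$. A bar will denote reduction modulo $\varpi$, and
$\ord$ the valuation on the power series ring $\kappa[[\Gal(\Qinf/\Q)]]$. Thus
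an element $L$ has $\mu=0$ if and only if $\bar L\neq0$, and then
$\lambda=\ord\bar L$.

Suppose that $F'/\Q$ is abelian. The characters of $\Gal(E/\Qinf)$ form a group
$X(E)$ of Dirichlet characters $\psi\omega^j$, with $\psi$ of conductor prime
to $p$. We let $\man(E,f)$ and $\lan(E,f)$ be the invariants of
$$L_p(E,f)=\prod_{\psi\omega^j\in X(E)}L_p(f_\psi,\omega^j).$$
For $F$ unramified at $p$, the element $L_p(\Fi,f)$ is the product over the
characters of $\Gal(F/\Q)$ used in \cite{PW}. For general $F$ that product
reduces to $\bar L_p(\Fi,f)^{[F\cap\Qinf:\Q]}$. Read in the variable of
$\Gal(\Fi/F)$, it gives the same condition $\mu=0$ and then the same $\lambda$.

\subsection{Twists}

For a prime $\ell$, let $B_\ell$ be the operator $(B_\ell h)(x)=h(\ell x)$,
acting on cusp forms or on functions on $\Q/\Z$. Then
$\Phi_{B_\ell h}=\ell^{-1}B_\ell\Phi_h$. For a prime $q\nmid N$, integrating
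$T_qg=b_qg$ gives
$b_q\Phi_g(r)=\varepsilon(q)q^{k-2}\Phi_g(qr)+\sum_{qx=r}\Phi_g(x)$. So
$\phi_g$ lies in the space $W_g$ of functions $\phi:\Q/\Z\to\kappa$ such that
\begin{equation} \label{eq:hecke}
\bar b_q\,\phi(r)=\phi(qr)+\sum_{qx=r}\phi(x)\qquad(r\in\Q/\Z)
\end{equation}
for all but finitely many primes $q\equiv1\pmod N$. Each $B_\ell$ preserves
$W_g$, as it commutes with the right side of (\ref{eq:hecke}) for $q\ne\ell$.
It is injective because $\Q/\Z$ is divisible. Here is our form of Ihara's
lemma.

\begin{lemma} \label{lemma:ihara}
For every nonzero $P\in\kappa[X]$, the operator $P(B_\ell)$ is injective on
$W_g$.
\end{lemma}

\begin{proof}
Suppose that $P(B_\ell)\phi=0$ and $\phi(r)\neq0$. The functions
$B_\ell^s\phi$ lie in a finite set and $B_\ell$ is injective, so
$B_\ell^e\phi=\phi$ for some $e\geq1$. Multiplying $r$ by a power of $\ell^e$,
we may assume that its order is prime to $\ell$. Replacing $e$ by a multiple,
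we may assume that $\ell^er=r$. Let $N'$ be a common multiple of $N$, $pe$ and
the order of $r$.

Let $q\equiv1\pmod{N'}$ be a prime for which (\ref{eq:hecke}) holds and modulo
which $\ell$ is not a $p$th power. The order of $\ell$ modulo $q$ has the same
$p$-part as $q-1$, so the order of $\ell^e$ is divisible by $p$. Since $qr=r$,
equation (\ref{eq:hecke}) reads
$$(\bar b_q-2)\,\phi(r)=\sum_{a\in(\Z/q)^\times}\phi(r+a/q).$$
The summand is invariant under $a\mapsto\ell^ea$, and every orbit has size
divisible by $p$. Hence the sum vanishes and $\bar b_q=2$.

Let $\bar\rho$ be the residual representation of $g$. Let $H\supseteq H_0$ be
the absolute Galois groups of $\Q(\mu_{N'})$ and $\Q(\mu_{N'},\ell^{1/p})$.
They differ, since $\Q(\ell^{1/p})$ is not Galois over $\Q$. We have
$\det\bar\rho=1$ on $H$, and $\tr\bar\rho=2$ on $H\smallsetminus H_0$ by
Chebotarev's theorem. For $\sigma\in H\smallsetminus H_0$ and $\tau\in H_0$,
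the $\SL_2$ identity
$$\tr\bar\rho(\sigma)\tr\bar\rho(\tau)
=\tr\bar\rho(\sigma\tau)+\tr\bar\rho(\sigma^{-1}\tau)$$
gives $\tr\bar\rho(\tau)=2$ as well. So $\bar\rho(H)$ consists of unipotent
matrices. It is thus a $p$-group, and it fixes a nonzero vector. As $H$ is
normal in $G_\Q$ and $\bar\rho$ is irreducible, $\bar\rho(H)=1$. But then
$\bar\rho$ has abelian image and preserves the two eigenlines of complex
conjugation, a contradiction.
\end{proof}

For $\ell\neq p$, let $P_{g,\ell}(X)=(\sum_{s\geq0}b_{\ell^s}X^s)^{-1}$ be the
Euler polynomial of $g$. Fix a product $D$ of distinct primes
$\ell\equiv1\pmod p$, and put
$$L^D_p(g,\omega^j)=L_p(g,\omega^j)\prod_{\ell\mid D}
P_{g,\ell}(\ell^{-1}\sigma_\ell).$$

\begin{proposition} \label{prop:twist}
Let $\chi$ be a Dirichlet character modulo $D$ of $p$-power order, and let
$g=f_\psi$ and $h=f_{\psi\chi}$. Then
$\bar L^D_p(h,\omega^j)=u\cdot\bar L^D_p(g,\omega^j)$ for some
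$u\in\kappa^\times$.
\end{proposition}

\begin{proof}
Deleting the Fourier coefficients of index not prime to $D$ gives the forms
$$g^D=\prod_{\ell\mid D}P_{g,\ell}(B_\ell)\,g,\qquad
h^D=\prod_{\ell\mid D}P_{h,\ell}(B_\ell)\,h.$$
The functions $\Phi_{g^D}/\Omega_g$ and $\Phi_{h^D}/\Omega_h$ are therefore
$\O$-valued, with reductions
$$\phi_g^D=\prod_{\ell\mid D}\bar P_{g,\ell}(B_\ell)\,\phi_g,\qquad
\phi_h^D=\prod_{\ell\mid D}\bar P_{h,\ell}(B_\ell)\,\phi_h.$$
Both reductions are nonzero by Lemma~\ref{lemma:ihara}.

We also have $h^D=\sum_{(n,D)=1}\chi(n)b_ne^{2\pi inz}$, so Fourier inversion
on $\Z/D$ gives
$$h^D(z)=\sum_{t\in\Z/D}c_\chi(t)\,g(z+t/D),\qquad
c_\chi(t)=\frac1D\sum_{a\in(\Z/D)^\times}\chi(a)e^{-2\pi iat/D}\in\O.$$
As $\chi$ has odd order, $c_\chi(-t)=c_\chi(t)$. Hence
$\Phi_{h^D}(r)=\sum_tc_\chi(t)\Phi_g(r+t/D)$. The same formula with the trivial
character modulo $D$ computes $\Phi_{g^D}$. Since $\chi\equiv1\pmod\varpi$ on
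$(\Z/D)^\times$, the function $\Phi_{h^D}/\Omega_g$ is $\O$-valued with
reduction $\phi_g^D$.

Thus $\Phi_{h^D}/\Omega_g$ and $\Phi_{h^D}/\Omega_h$ are both integral with
nonzero reduction. So $\Omega_g/\Omega_h$ is a unit, and $\phi_h^D=u\phi_g^D$
with $u\in\kappa^\times$. In (\ref{eq:Lp}), applying $B_\ell$ to $\Phi_g$ for
$\ell\mid D$ multiplies the limit by $\sigma_\ell$. Substituting $\phi_g^D$ in
the reduction of (\ref{eq:Lp}) therefore yields $\bar L_p^D(g,\omega^j)$, and
likewise for $h$. Finally, the $U_p$-eigenvalues $b_p$ and $\chi(p)b_p$ of $g$
and $h$ are congruent.
\end{proof}

\subsection{Analytic transition formula}

\begin{theorem} \label{thm:an}
Let $f$ be as above and let $F'/\Q$ be abelian. If $\man(\Fi,f)$ vanishes, then
so does $\man(\Fip,f)$, and
$$\lan(\Fip,f)=d\cdot\lan(\Fi,f)+\sum_{w'\in R}m(\Fipwp/\Fiw,V_f).$$
\end{theorem}

\begin{proof}
A character of $p$-power order in $X(\Fip)$ has squarefree conductor, with all
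prime factors congruent to $1$ modulo $p$. Let $D$ be the least common multiple
of these conductors. The set $\Sigma$ of its prime factors contains every prime
below $R$. Put
$$\mathcal L(E)=\prod_{\psi\omega^j\in X(E)}\bar L_p^D(f_\psi,\omega^j).$$
By Proposition~\ref{prop:twist}, each factor depends, up to $\kappa^\times$,
only on the component of $\psi\omega^j$ of order prime to $p$. The subgroup
$X(\Fi)$ of $X(\Fip)$ has $p$-power index $d$. So the same components occur in
both groups, each $d$ times as often in the larger one, and
\begin{equation} \label{eq:power}
\mathcal L(\Fip)\in\kappa^\times\cdot\mathcal L(\Fi)^d.
\end{equation}

It remains to compute the valuations of the Euler factors. Let $\ell\mid D$ and
$g=f_\psi$. By local-global compatibility \cite{Carayol},
$P_{g,\ell}(X)=\prod_\beta(1-\beta X)$, where $\beta$ runs over the eigenvalues
of $\Frob_\ell$ on $(V_g)_{I_\ell}$. If $\bar\beta\neq1$, then
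$1-\bar\beta\sigma_\ell$ is a unit. If $\bar\beta=1$, its valuation is the
index of the closed subgroup generated by $\sigma_\ell$, which is the number of
places $w\mid\ell$ of $\Qinf$. For $L=\Q_{\infty,w}$, the group $G_L/I_L$ is
generated by the prime-to-$p$ part of $\Frob_\ell$. This acts semisimply on
$(V_g)_{I_\ell}$, with the Teichm\"uller lifts of the $\bar\beta$ as
eigenvalues. So $\bar\beta=1$ occurs $m_L(V_g)$ times. As $\mu_p\subset L$,
Lemma~\ref{lemma:local} gives
$$\ord\bar P_{f_\psi,\ell}(\sigma_\ell)
=\sum_{w\mid\ell}h^0(\Q_{\infty,w},V_f\otimes\psi\omega^j).$$
Now sum over $\ell\mid D$ and over $X(E)$. The direct sum of the characters in
$X(E)$ is induced from the trivial character of $G_E$, so the total is
$\delta(E)$ by Shapiro's lemma.

Hence $\mathcal L(E)\neq0$ if and only if $\man(E,f)=0$, and in that case
$\ord\mathcal L(E)=\lan(E,f)+\delta(E)$. The theorem follows from
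(\ref{eq:power}) and (\ref{eq:delta}).
\end{proof}

Theorems~\ref{thm:alg} and~\ref{thm:an} together prove Theorem~\ref{mt}.

\section{Additional results} \label{sec:add}

We end with the formula for the strict Selmer group. Write $\lambda^{\str}(E,A)$
for its corank, and put $t(E)=\sum_{w\mid p}h^0(E_w,V/V_v^{\crit})$.

\begin{corollary}
Assume \textup{(a)} and \textup{(b)}. If $\Sel_{\str}(\Fi,A)$ is cofinitely
generated over $\O$, then so is $\Sel_{\str}(\Fip,A)$, and
$$\lambda^{\str}(\Fip,A)=d\cdot\lambda^{\str}(\Fi,A)
+\sum_{w'\in R}m(\Fipwp/\Fiw,V)+d\cdot t(\Fi)-t(\Fip).$$
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:alg} used only that $\Sel_{\str}(\Fi,A)$ is
cofinitely generated, and (\ref{eq:strict}) shows that
$\lalg(E,A)=\lambda^{\str}(E,A)+t(E)$.
\end{proof}

The same terms at $p$ appear in Kataoka's formula \cite{Kataoka}. They vanish
when $t(\Fip)=0$, and also when the places above $p$ split completely in
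$\Fip/\Fi$. In those cases Theorem~\ref{mt} holds as stated for either Selmer
group.

For a case where they do not vanish, take $p=11$, $F=\Q$ and
$F'=\Q(\zeta_{23})^+$, and let $T$ be the Tate module of $X_0(11)$. Assumptions
(1)--(5) of \cite{PW} hold, and $\malg(\Qinf,A)=0$ by
\cite[Example 5.3.1]{EPW}. The curve has split multiplicative reduction at
$11$, so $V/V_{11}^{\crit}$ is the trivial representation. Since $11$ is inert
in $F'$, each of $\Qinf$ and $\Fip$ has a single place above $11$. The extra
term is therefore $11\cdot1-1=10$.

\end{document}
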